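\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}

\title[Bisecting masses via complex hyperplanes]{Bisecting masses with parallel hyperplanes via complex conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hubard and Sober\'on on bisecting
measures with families of parallel hyperplanes. It covers all their
parameters and all finite Borel measures.

We count arrangements of complex hyperplanes. Their number stays constant
under deformation, because a complex parameter can go around the
exceptional times. If this number is odd, some arrangement is its own
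conjugate, and we take its real part.
\end{abstract}

\maketitle

\section{Introduction}

The ham sandwich theorem halves $d$ measures in $\rr^d$ with one
hyperplane. To halve more measures one can cut along the zero set of a
polynomial, as Stone and Tukey did \cite{ST42}. The problem is harder if
the polynomial has to be a product of affine functions, since such products
do not form a vector space. The resulting partitions are called chessboard
colorings; see \cite{RS22} for a survey. Hubard and Sober\'on \cite{HS24}
gathered several results about these colorings into one theorem, and the
purpose of this note is to simplify its proof.

\subsection{The result}

Let $q$ be a product of nonzero affine functions on $\rr^d$. The zero sets
of the factors form a hyperplane arrangement, with chessboard coloring
$A=\{q\ge 0\}$, $B=\{q\le 0\}$. The coloring \textbf{bisects} a finite
Borel measure $\mu$ if both $\mu(A)$ and $\mu(B)$ are at least
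$\mu(\rr^d)/2$. We write $S(m,k)$ for the number of partitions of an
$m$-element set into $k$ non-empty blocks.

\begin{theorem}[Hubard--Sober\'on]\label{thm:main}
For $i=1,\dots,n$, let $L_i\subset\rr^d$ be a subspace of dimension
$l_i\ge1$, let $k_i\ge 1$ be an integer, and set $m_i=l_i+k_i-1$. Let
$M=m_1+\dots+m_n$, and let $G$ be the group of permutations of
$\{1,\dots,n\}$ that preserve the function $i\mapsto(L_i,k_i)$. Assume that
\[
N=\frac1{|G|}\binom{M}{m_1,\dots,m_n}\prod_{i=1}^n S(m_i,k_i)
\]
is odd. Then, given finite Borel measures $\mu_1,\dots,\mu_M$ on $\rr^d$,
one can choose for each $i$ a unit vector $v_i\in L_i$ and $k_i$
hyperplanes orthogonal to $v_i$, so that the chessboard coloring of all
these hyperplanes bisects each of $\mu_1,\dots,\mu_M$.
\end{theorem}

A hyperplane orthogonal to $v$ is given here by an affine function
$b\,(v\cdot x)-c$ with $(b,c)\ne(0,0)$. So hyperplanes may lie at infinity
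($b=0$) or coincide, as they may in the limit arrangements that conclude
the proof in \cite[Section 3.4]{HS24}. Section~\ref{sec:conventions} shows
that the theorem is false if either possibility is excluded.

The following results are special cases.
\begin{itemize}
\item For $n=1$ and $L_1=\rr^d$: the ham sandwich theorem ($k_1=1$),
necklace splitting for two thieves \cite{HR65} ($d=1$), and a theorem of
Sober\'on and Takahashi \cite{ST21} ($k_1=2$).
\item For $l_1=\dots=l_n=1$: the theorem of Karasev, Rold\'an-Pensado, and
Sober\'on on hyperplanes with fixed directions \cite{KRS16}.
\item For all $L_i=\rr^d$ and all $k_i=1$: Langerman's conjecture when $d$
is a power of two, due to Hubard and Karasev \cite{HK20}.
\end{itemize}

\subsection{Earlier proofs}

The only earlier proof of the full theorem that we know is the one in
\cite{HS24}, which builds on \cite{HK20} and on work of Schnider
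\cite{Sch21}. It replaces the measures by finite point sets and moves the
points to a well separated position. At certain exceptional times bisecting
arrangements appear or disappear, and the main work is to match these in
pairs, by an algorithm that translates and rotates hyperplanes. Equivariant
topology gives other proofs of special cases: see \cite{BBKK18} for the
theorem of Hubard and Karasev, and Sadovek and Sober\'on \cite{SS24} for
$n=1$.

In our proof nothing has to be analyzed at an exceptional time, since a
finite set does not disconnect $\cc$. The measures are never moved or
discretized, and they appear only in the last few lines. We use no
algebraic topology and no transversality theorem. Besides basic analysis
and unique factorization, we need one textbook fact, the main theorem of
elimination theory \cite[Chapter 1, \S5.2]{Sha13}:
\begin{quote}
\emph{If $Y$ is a complex projective variety and $Z\subset\cc\times Y$ is
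Zariski closed, then the projection of $Z$ to $\cc$ is finite or is all of
$\cc$.}
\end{quote}

Several ingredients are borrowed. The count in Lemma~\ref{lem:start} is
that of \cite[Section 3.1]{HS24}, which we prove again over $\cc$. Solving
real equations of odd degree by deforming them to products of linear forms
and pairing conjugate solutions goes back to Behrend \cite{Beh40}, and
Lemma~\ref{lem:deform} is the standard continuation argument \cite{Li97}.
The passage from equations of odd degree to odd continuous maps is taken
from the algebraic proofs of the Borsuk--Ulam theorem; see
\cite{Kne82,AP82} and the account in \cite{Sjo17}. In \cite{SS24} a
parallel family is encoded by a real polynomial in $v\cdot x$, whose roots
need not be real. What we add is to let the directions be complex too, and
to ask only that an arrangement equal its conjugate \emph{up to
relabeling}. This accounts for the factor $1/|G|$, and
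Lemma~\ref{lem:real} shows that it is enough.

\subsection{Notation}

We keep the notation of Theorem~\ref{thm:main}, and add the following.
\begin{itemize}
\item The indices range over $1\le i\le n$, $1\le j\le k_i$, and
$1\le s\le M$.
\item $L_i^\cc\subset\cc^d$ is the complex span of $L_i$, and $v\cdot x$ is
the bilinear dot product.
\item $V$ is the space of real polynomials in $d$ variables of degree at
most $k_1+\dots+k_n$, and $V^\cc$ is its complex version. The coefficients
serve as coordinates, and $\mathbb S$ is the Euclidean unit sphere of $V$.
\end{itemize}

\subsection{Summary}

We first count the complex arrangements that solve one explicit system of
$M$ equations. Next we deform this system, and obtain a Borsuk--Ulam
theorem for the real polynomials that factor as complex arrangements.
Finally we apply it to the measures and make the factors real.

\section{Two lines in the plane revisited}

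This section is only motivation. Barba, Pilz, and Schnider \cite{BPS19}
proved that two lines can bisect four absolutely continuous probability
measures in the plane. Here $V$ has dimension six, and each $p\in V$
corresponds to a symmetric $3\times3$ matrix. The map
\[
p\longmapsto\Big(\int\sign p\,d\mu_1,\ \dots,\ \int\sign p\,d\mu_4,\
\det p\Big)
\]
from the $5$-sphere $\mathbb S$ to $\rr^5$ is continuous and odd, so it has
a zero by the Borsuk--Ulam theorem. As $\det p=0$, we have
$p=\pm a^2\pm b^2$ with $a,b$ affine. As $p$ takes both signs,
$p=\pm(a-b)(a+b)$, and we have found the two lines.

Two features of this argument persist in general. The number $N=3$ is the
degree of the equation $\det p=0$, so it counts complex solutions. Also,
the set in which we search contains the products $a^2+b^2$ of two conjugate
complex lines.

\section{Proof}

\subsection{Complex arrangements}

A \textbf{complex arrangement} $y$ consists of nonzero vectors
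$v_i\in L_i^\cc$ and nonzero affine functions
\[
a_{ij}(x)=b_{ij}\,(v_i\cdot x)-c_{ij},\qquad b_{ij},c_{ij}\in\cc,
\]
where each $v_i$ and each $a_{ij}$ is taken up to a nonzero scalar. The set
$Y$ of complex arrangements is a projective variety: it is cut out of a
product of projective spaces by the condition that the linear part of each
$a_{ij}$ be a multiple of $v_i$. In particular, $Y$ is compact.

Fix a basis of each $L_i$. If we set one coordinate of each $v_i$ equal to
$1$, and one entry of each pair $(b_{ij},c_{ij})$ equal to $1$, then
$\sum_i(l_i-1+k_i)=M$ free parameters remain. This covers $Y$ by Zariski
open \textbf{charts} isomorphic to $\cc^M$.

Put $p_y=\prod_{i,j}a_{ij}\in V^\cc\setminus\{0\}$, defined up to a scalar.
We can relabel $y$ by permuting $a_{i1},\dots,a_{ik_i}$ for each $i$, and
permuting the $n$ families by an element of $G$. The relabelings form a
group $\Gamma$ of order $|G|\prod_i k_i!$. They preserve $p_y$ and commute
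with complex conjugation.

A \textbf{system of degree $D$} is a tuple $F=(F_1,\dots,F_M)$ of
homogeneous polynomial functions of degree $D$ on $V^\cc$. It is
\textbf{real} if their coefficients are real. A \textbf{solution} is a
$y\in Y$ with $F(p_y)=0$. A solution is \textbf{degenerate} if two of its
functions $a_{ij}$ are proportional, or if the Jacobian determinant of
$y\mapsto F(p_y)$ vanishes there. The chart used does not matter, since a
change of chart only changes coordinates and multiplies the map by a
nonvanishing function. A system is \textbf{regular} if it has no degenerate
solution. Then $\Gamma$ acts freely on its solutions.

\subsection{Points in generic position}

\begin{lemma}\label{lem:start}
For every $D\ge1$ there is a regular real system $E$ of degree $D$ with
exactly $D^MN|\Gamma|$ solutions.
\end{lemma}

\begin{proof}
Choose disjoint sets $U_1,\dots,U_M\subset\rr^d$ of $D$ points each, whose
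union $U$ is generic in the following sense. For each $i$ and each forest
on $U$ with at most $l_i$ edges, the functionals $v\mapsto v\cdot(x-x')$,
one for each edge $xx'$, are linearly independent on $L_i$, and hence on
$L_i^\cc$. The edge vectors of a forest can be prescribed freely, so each
of these finitely many conditions fails only on a proper algebraic set of
configurations. Define
\[
E_s(p)=\prod_{x\in U_s}p(x).
\]

Let $y$ be a solution, and put $P_{ij}=\{x\in U:a_{ij}(x)=0\}$ and
$P_i=\bigcup_jP_{ij}$. The function $v_i\cdot x$ is constant on each
$P_{ij}$, so it takes $e_i\le k_i$ values on $P_i$. Spanning trees of its
level sets in $P_i$ form a forest with $|P_i|-e_i$ edges, whose functionals
all vanish at $v_i\neq0$. Therefore
\[
|P_i|\le l_i-1+e_i\le m_i.
\]
But $\bigcup_iP_i$ meets each of the $M=\sum_im_i$ sets $U_s$. So the $P_i$
are disjoint and both inequalities are equalities, which gives:
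\begin{itemize}
\item[$(*)$] the sets $P_{ij}$ are non-empty and pairwise disjoint, their
union consists of one point of each $U_s$, and $\sum_j|P_{ij}|=m_i$ for
each $i$.
\end{itemize}

Conversely, take sets $P_{ij}$ satisfying $(*)$. Spanning trees of
$P_{i1},\dots,P_{ik_i}$ have $l_i-1$ edges in total, so up to a scalar
exactly one nonzero $v_i\in L_i^\cc$ makes $v_i\cdot x$ constant on each of
these sets. Hence there is exactly one $y\in Y$ in which every $a_{ij}$
vanishes on $P_{ij}$. It is a solution, and by the previous paragraph
$a_{ij}$ has no other zeros in $U$. So solutions correspond bijectively to
families satisfying $(*)$, and their number is
\[
D^M\binom{M}{m_1,\dots,m_n}\prod_ik_i!\,S(m_i,k_i)=D^MN|\Gamma|.
\]

It remains to check regularity. At a solution, $(*)$ shows that no two
$a_{ij}$ are proportional and that none is constant. Use a chart in which
all $b_{ij}=1$. If $x\in U_s\cap P_{ij}$, then $E_s(p_y)$ is
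$v_i\cdot x-c_{ij}$ times a factor that does not vanish at the solution.
The $M$ functions $v_i\cdot x-c_{ij}$ obtained in this way are affine in
the $M$ coordinates of the chart, and we have just seen that they have
exactly one common zero. Their linear parts are therefore independent, and
the Jacobian is nonzero.
\end{proof}

\subsection{Going around the exceptional times}

\begin{lemma}\label{lem:deform}
Let $F$ be any system of degree $D$. For all but finitely many $t\in\cc$,
the system $F^t=(1-t)E+tF$ is regular and has exactly $D^MN|\Gamma|$
solutions.
\end{lemma}

\begin{proof}
The pairs $(t,y)$ for which $y$ is a degenerate solution of $F^t$ are
defined by polynomial equations in every chart, so they form a Zariski
closed subset of $\cc\times Y$. Its projection $T\subset\cc$ does not
contain $0$. By elimination theory, $T$ is finite.

Let $t_0\notin T$. By the implicit function theorem, each solution of
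$F^{t_0}$ is isolated and continues to exactly one nearby solution of $F^t$
for $t$ near $t_0$. Since $Y$ is compact, there are finitely many of these,
and $F^t$ has no other solutions when $t$ is close enough to $t_0$. So the
number of solutions is locally constant on the connected set
$\cc\setminus T$, and it equals its value at $t=0$.
\end{proof}

Let $\Sigma\subset\mathbb S$ be the set of real polynomials of norm one
that are proportional to $p_y$ for some complex arrangement $y$. It is
compact, because $Y$ is compact and $y\mapsto[p_y]$ is a continuous map to
the projective space of $V^\cc$.

\begin{lemma}\label{lem:BU}
If $N$ is odd, then every continuous odd map $f\colon\mathbb S\to\rr^M$ has
a zero in $\Sigma$.
\end{lemma}

\begin{proof}
Since $\Sigma$ is compact, having a zero in $\Sigma$ is preserved by
uniform limits. By the Weierstrass theorem, $f$ is a uniform limit of
polynomial maps. As $f$ is odd, we may discard their monomials of even
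degree. Multiplying the other monomials by powers of $\|p\|^2$ brings them
to a common odd degree $D$ without changing their values on $\mathbb S$. So
we may assume that $f$ is a real system $F$ of odd degree $D$. Letting
$t\to1$ through real values in Lemma~\ref{lem:deform}, we may also assume
that $F$ is regular with $D^MN|\Gamma|$ solutions.

These solutions form $D^MN$ orbits under $\Gamma$, an odd number. Complex
conjugation is an involution on the set of orbits, so it fixes one. For $y$
in that orbit, $\overline{p_y}$ is proportional to $p_y$. If we scale $p_y$
so that one of its coefficients is $1$, it is therefore real, and
$p_y/\|p_y\|\in\Sigma$ is a zero of $F$.
\end{proof}

\subsection{From complex arrangements to bisections}

\begin{lemma}\label{lem:real}
For each $p\in\Sigma$ there is an arrangement with all $v_i$ and $a_{ij}$
real, whose product $q$ satisfies $\{q>0\}\subset\{p>0\}$ and
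$\{q<0\}\subset\{p<0\}$ in $\rr^d$.
\end{lemma}

\begin{proof}
Write $p=\lambda\prod a_{ij}$ for a complex arrangement, scaled so that the
first nonzero entry of each $v_i\in\cc^d$ is $1$, and each $a_{ij}$ is
either $1$ or $v_i\cdot x-c_{ij}$. Conjugation respects this normalization,
and proportional normalized functions are equal. Since $p=\bar p$, unique
factorization shows that the non-real factors come in pairs $a,\bar a$.
In particular $\lambda$ is real.

Put $q=\lambda\prod\re a_{ij}$. The functions $\re a_{ij}$ form a real
arrangement with directions $\re v_i\in L_i\setminus\{0\}$, and $\lambda$
can be absorbed into one of them. To pass from $p$ to $q$ we only replace
each product $a\bar a=|a|^2$ by $(\re a)^2$. So wherever $q$ is nonzero,
$p$ has the same sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each positive integer $r$, the map
\[
p\longmapsto\Big(\int\tanh(rp(x))\,d\mu_s(x)\Big)_{s=1}^M
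\]
is odd, and it is continuous by dominated convergence. By
Lemma~\ref{lem:BU} it has a zero $p_r\in\Sigma$. Pass to a subsequence
along which $p_r\to p\in\Sigma$. If $\pm p(x)>0$, then
$1\pm\tanh(rp_r(x))\to2$. So for each $s$ and each sign, Fatou's lemma
gives
\[
2\mu_s\{\pm p>0\}\le\liminf_r\int\big(1\pm\tanh(rp_r)\big)\,d\mu_s
=\mu_s(\rr^d).
\]
Take $q$ from Lemma~\ref{lem:real}. Each of $\{q>0\}$ and $\{q<0\}$ has at
most half of $\mu_s$, so each of $\{q\le0\}$ and $\{q\ge0\}$ has at least
half. Rescaling the directions to unit length finishes the proof.
\end{proof}

\section{Necessity of the conventions}\label{sec:conventions}

If the measures vanish on hyperplanes, we can cancel repeated hyperplanes
in pairs and drop those at infinity. This leaves at most $k_i$ distinct
ordinary hyperplanes in the $i$-th family. If the supports are also
bounded, distant hyperplanes can be added to make the number exactly $k_i$.
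In general both degenerations are needed, already for $d=n=1$, where $N=1$.

\subsection{Hyperplanes at infinity}
Let $k_1=2$, and take two centered Gaussian probability measures with
different variances. Two finite cuts would bound an interval of mass $1/2$
for both. Such an interval has $0$ in its interior, so the Gaussian of
smaller variance gives it strictly more mass, a contradiction.

\subsection{Repeated hyperplanes}
Let $k_1=3$. Take the Dirac mass at $2$, Lebesgue measure on $[0,2]$, and
Lebesgue measure on $[0,1]\cup[2,3]$. Suppose that a nonzero polynomial $q$
of degree at most three bisects all three. Then $q(2)=0$. The integrals
$\alpha,\beta,\gamma$ of $\sign q$ over $(0,1)$, $(1,2)$, $(2,3)$ satisfy
$\beta=\gamma=-\alpha$. One of these three intervals contains no root of
$q$, so $\beta=\gamma=\pm1$. Hence $q$ does not change sign at $2$, and the
cut at $2$ is repeated.

\begin{thebibliography}{BBKK18}

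\bibitem[AP82]{AP82}
J.~K. Arason and A.~Pfister, \emph{Quadratische Formen \"uber affinen
Algebren und ein algebraischer Beweis des Satzes von Borsuk--Ulam},
J. Reine Angew. Math. \textbf{331} (1982), 181--184.

\bibitem[BPS19]{BPS19}
L.~Barba, A.~Pilz, and P.~Schnider, \emph{Sharing a pizza: bisecting masses
with two cuts}, arXiv:1904.02502.

\bibitem[Beh40]{Beh40}
F.~Behrend, \emph{\"Uber Systeme reeller algebraischer Gleichungen},
Compositio Math. \textbf{7} (1940), 1--19.

\bibitem[BBKK18]{BBKK18}
P.~V.~M. Blagojevi\'c, A.~Dimitrijevi\'c Blagojevi\'c, R.~Karasev, and
J.~Kliem, \emph{More bisections by hyperplane arrangements},
arXiv:1809.05364.

\bibitem[HR65]{HR65}
C.~R. Hobby and J.~R. Rice, \emph{A moment problem in $L_1$ approximation},
Proc. Amer. Math. Soc. \textbf{16} (1965), 665--670.

\bibitem[HK20]{HK20}
A.~Hubard and R.~Karasev, \emph{Bisecting measures with hyperplane
arrangements}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020),
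639--647.

\bibitem[HS24]{HS24}
A.~Hubard and P.~Sober\'on, \emph{Bisecting masses with families of
parallel hyperplanes}, arXiv:2404.14320.

\bibitem[KRS16]{KRS16}
R.~N. Karasev, E.~Rold\'an-Pensado, and P.~Sober\'on, \emph{Measure
partitions using hyperplanes with fixed directions}, Israel J. Math.
\textbf{212} (2016), 705--728.

\bibitem[Kne82]{Kne82}
M.~Knebusch, \emph{An algebraic proof of the Borsuk--Ulam theorem for
polynomial mappings}, Proc. Amer. Math. Soc. \textbf{84} (1982), 29--32.

\bibitem[Li97]{Li97}
T.~Y. Li, \emph{Numerical solution of multivariate polynomial systems by
homotopy continuation methods}, Acta Numer. \textbf{6} (1997), 399--436.

\bibitem[RS22]{RS22}
E.~Rold\'an-Pensado and P.~Sober\'on, \emph{A survey of mass partitions},
Bull. Amer. Math. Soc. \textbf{59} (2022), 227--267.

\bibitem[SS24]{SS24}
N.~Sadovek and P.~Sober\'on, \emph{Bisections of mass assignments by
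parallel hyperplanes}, arXiv:2412.04058.

\bibitem[Sch21]{Sch21}
P.~Schnider, \emph{The complexity of sharing a pizza}, arXiv:2109.06752.

\bibitem[Sha13]{Sha13}
I.~R. Shafarevich, \emph{Basic Algebraic Geometry 1}, third edition,
Springer, 2013.

\bibitem[Sjo17]{Sjo17}
J.~A. Sjogren, \emph{Homogeneous systems and Euclidean topology},
arXiv:1708.00985.

\bibitem[ST21]{ST21}
P.~Sober\'on and Y.~Takahashi, \emph{Lifting methods in mass partition
problems}, arXiv:2109.03749.

\bibitem[ST42]{ST42}
A.~H. Stone and J.~W. Tukey, \emph{Generalized ``sandwich'' theorems},
Duke Math. J. \textbf{9} (1942), 356--359.

\end{thebibliography}

\end{document}
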